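\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{How Do Sums of Squares Find Their Free Resolutions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blekherman, Sinn, and Velasco proved that the nonnegative quadrics on a totally real reduced projective scheme are all sums of squares exactly when the scheme is $2$-regular. They also proved that property $N_{2,p}$ excludes extreme rays of ranks $2,\dots,p$ from the dual of the cone of sums of squares. We give short proofs of both statements, in full generality and from textbook facts only. The main step shows that, if the two cones agree, then the scheme degenerates to the union of a tangent space and an inner projection. Regularity follows by induction on the ambient dimension, with no study of irreducible components.
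\end{abstract}

\maketitle

\section{Introduction}

Whether every nonnegative quadric on a real projective scheme $X$ is a sum of squares is decided by the syzygies of $X$. Write $P_X$ for the cone of nonnegative quadrics and $\Sigma_X$ for the cone of sums of squares of linear forms. Among irreducible, non-degenerate, totally real varieties, Blekherman, Smith, and Velasco \cite{BSmV} showed that $P_X=\Sigma_X$ singles out those of minimal degree. Blekherman, Sinn, and Velasco \cite{BSiV} then found the homological explanation, which has two parts. First, property $N_{2,p}$ forces every extreme ray of the dual cone $\Sigma_X^*$ to have rank $1$ or rank at least $p+1$. Second, a totally real reduced scheme satisfies $P_X=\Sigma_X$ if and only if it is $2$-regular. We prove these statements as Theorem~\ref{thm:rank} and Theorem~\ref{thm:reg}.

The hard implication is that $P_X=\Sigma_X$ forces $2$-regularity. The only earlier proof we know that covers reducible schemes is the original one \cite[Section~3]{BSiV}. It uses Bertini's Theorem to show that each component has minimal degree in its span, and it follows the intersections of components through generic projections. A double induction then orders the components so that they are linearly joined, and regularity is obtained from \cite{EGHP}.

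We replace all of these steps by one inequality. Let $[1:0:\dots:0]$ be a smooth real point of $X$ and let $h$ be a linear form vanishing on the tangent space there. For large $C$, the quadric
\[
x_0h+C(x_1^2+\dots+x_n^2)
\]
is nonnegative on $X(\RR)$. Writing it as a sum of squares produces an equation of $X$ with initial form $x_0h$. These equations and those of the projection of $X$ from the point account for an entire initial ideal of $X$, whose regularity can be read off from one short exact sequence. The argument is the same whether or not $X$ is irreducible or equidimensional.

For the bound on ranks, \cite{BSiV} relies on \cite[Corollary~5.2]{EHU}, an application of the theory of Eisenbud, Huneke, and Ulrich on the regularity of Tor. We prove what is needed in one paragraph with the Koszul complex.

\subsection{Applications}
Section~\ref{sec:app} derives two further results of \cite{BSiV}: the classification of spectrahedral cones generated in rank one, and the upper bound on the Hankel index that is used there to show sharpness in several families. We do not repeat the computations for those families.

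\subsection{Sources of the method}
Perturbing a sum of squares by a form that is singular at its zeros is Hilbert's method \cite{Hilbert, Reznick}. Blekherman, Iliman, Juhnke-Kubitzke, and Velasco \cite[Section~2]{BIJV} combined it with inner projections, and theirs is the closest earlier argument. It reproves the necessity of minimal degree for irreducible varieties by a dimension count, which rests on Zak's theorems about secant varieties and quadratic deficiency. That equality of the cones survives inner projection is \cite[Lemma~3.3(4)]{BSiV}.

Our initial ideal encodes Green's partial elimination ideals. Han and Kwak \cite[Proposition~2.5]{HK} computed these at a smooth point when the ideal is generated by quadrics, and used them to pass linear syzygies from a scheme to its projection. Our contribution is to obtain the same description from positivity alone, and to use it in the opposite direction, to lift regularity from the projection to the scheme.

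Section~\ref{sec:rank} streamlines known ideas. Lemma~\ref{lem:kernel} is the kernel argument of \cite{BSmV} and \cite[Theorem~2.4]{BSiV}, with the perturbation of Ramana and Goldman \cite{RG} written out. Lemma~\ref{lem:koszul} is a special case of the inequalities in \cite{EHU}, and the device of adjoining one variable at a time appears in work of Ahn and Kwak \cite[Section~2]{AK}. None of the results in this subsection is used without proof.

\section{Extreme rays produce nonlinear syzygies}\label{sec:rank}

Let $S=\RR[x_0,\dots,x_n]$. Throughout, $X\subseteq\PP^n$ is a nonempty closed subscheme defined over $\RR$, with saturated ideal $I\subset S$ and coordinate ring $R=S/I$. It is \emph{totally real} if $X(\RR)$ is Zariski dense in $X$.

For a finitely generated graded $S$-module $M$, let $t_i(M)$ be the top degree of $\Tor_i^S(M,\RR)$, or $-\infty$ if this space is zero. We call $M$ \emph{$2$-regular} if $t_i(M)\leq i+2$ for all $i$, and we call $X$ $2$-regular if $I$ is. The scheme $X$ has \emph{property $N_{2,p}$} if $t_i(R)\leq i+1$ for $1\leq i\leq p$. Since $t_i(R)=t_{i-1}(I)$ for $i\geq1$, it is $2$-regular exactly when it has property $N_{2,p}$ for every $p$.

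The cones $\Sigma_X\subseteq P_X$ lie in $R_2$, and their duals $P_X^*\subseteq\Sigma_X^*$ lie in $R_2^*=I_2^\perp\subseteq S_2^*$. A functional $\ell\in S_2^*$ defines the bilinear form $B_\ell(f,g)=\ell(fg)$ on $S_1$. The \emph{rank} and \emph{kernel} of $\ell$ are those of $B_\ell$. If $S_+$ is the cone of all $\ell$ for which $B_\ell$ is positive semidefinite, then $\Sigma_X^*=S_+\cap I_2^\perp$. This cone is closed and contains no line, so each of its elements is a finite sum of elements of extreme rays. The rank one elements of $S_+$ are the evaluations $\ev_z$ at nonzero vectors $z\in\RR^{n+1}$. If $[z]\in X(\RR)$, we call $\ev_z$ a \emph{point evaluation on $X$}. It then belongs to $P_X^*$.

\begin{Def}
The \emph{Hankel index} $\eta(X)$ is the least rank greater than one of an extreme ray of $\Sigma_X^*$. If there is no such ray, then $\eta(X)=\infty$.
\end{Def}

The following theorem contains \cite[Corollary~2.7]{BSiV}.

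\begin{theorem}\label{thm:rank}
Suppose that $\ell$ spans an extreme ray of $\Sigma_X^*$, has rank $r$, and is not a point evaluation on $X$. Then $t_r(R)\geq r+2$. In particular, property $N_{2,p}$ implies $\eta(X)\geq p+1$.
\end{theorem}

\subsection{The kernel of an extreme ray}
A subspace $W\subseteq S_1$ is \emph{base-point-free} on $X$ if its elements have no common complex zero on $X$. By the Nullstellensatz, this means that $R/WR$ is finite-dimensional.

\begin{lemma}\label{lem:kernel}
If $\ell$ spans an extreme ray of $\Sigma_X^*$ and is not a point evaluation on $X$, then its kernel $W$ is base-point-free on $X$.
\end{lemma}

\begin{proof}
Suppose that $z\in\CC^{n+1}$ is a common zero of $I$ and $W$, scaled so that some coordinate $z_k$ is $1$. Let $m$ be the real or the imaginary part of $\ev_z\colon R_2\to\CC$. The form $B_m$ descends to $S_1/W$, where $B_\ell$ is positive definite. So $\ell\pm\varepsilon m\in\Sigma_X^*$ for small $\varepsilon>0$, and extremality gives $m\in\RR\ell$. Hence $\ev_z=c\ell$ for some $c\in\CC$. Now $1=c\,\ell(x_k^2)$ shows that $c$ is real and positive, and $z_j=c\,\ell(x_jx_k)$ shows that $z$ is real. Thus $\ell=\ev_{z/\sqrt c}$ is a point evaluation on $X$, a contradiction.
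\end{proof}

\subsection{From the kernel to a syzygy}
We use two basic facts about the Koszul homology of a sequence $\mathbf y$ of linear forms \cite[Section~1.6]{BH}. The module $H_i(\mathbf y;R)$ is annihilated by $\mathbf y$, and for every further linear form $u$ there is an exact sequence
\begin{equation}\label{eq:koszul}
H_{i+1}(\mathbf y,u;R)_{d+1}\longrightarrow H_i(\mathbf y;R)_d\xrightarrow{\ \pm u\ }H_i(\mathbf y;R)_{d+1}.
\end{equation}

\begin{lemma}\label{lem:koszul}
If $W\subseteq S_1$ has codimension $r$, is base-point-free on $X$, and satisfies $(R/WR)_2\neq0$, then $t_r(R)\geq r+2$.
\end{lemma}

\begin{proof}
Extend a basis $\mathbf w$ of $W$ by $u_1,\dots,u_r$ to a basis of $S_1$, and put $M_i=H_i(\mathbf w,u_1,\dots,u_i;R)$. Then $M_0=R/WR$ and $M_r=\Tor_r^S(R,\RR)$. Each $M_i$ is a finitely generated module over $R/WR$, so it is finite-dimensional. If $i<r$ and $M_i\neq0$ has top degree $d$, then \eqref{eq:koszul} shows that $(M_{i+1})_{d+1}$ surjects onto $(M_i)_d\neq0$. So the top degree rises at each of the $r$ steps, and it is at least $2$ at the start.
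\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
The kernel $W$ of $\ell$ has codimension $r$ and is base-point-free by Lemma~\ref{lem:kernel}. The nonzero functional $\ell$ vanishes on $(WR)_2$, so $(R/WR)_2\neq0$. Lemma~\ref{lem:koszul} gives $t_r(R)\geq r+2$. Under property $N_{2,p}$ this requires $r\geq p+1$. Since point evaluations have rank one, the bound on $\eta(X)$ follows.
\end{proof}

\section{A tangent space detects $2$-regularity}\label{sec:reg}

This section proves the characterization in \cite[Theorem~3.1 and Corollary~3.2]{BSiV}. We allow $X$ to be degenerate, and also to equal $\PP^n$, whose zero ideal is $2$-regular by our conventions.

\begin{theorem}\label{thm:reg}
For a totally real reduced closed subscheme $X\subseteq\PP^n$, the following are equivalent.
\begin{enumerate}
\item $P_X=\Sigma_X$.
\item $P_X^*=\Sigma_X^*$.
\item $X$ is $2$-regular.
\end{enumerate}
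\end{theorem}

We first fix the notation for the inductive step. Let $X$ be totally real and reduced, so that a form lies in $I$ exactly when it vanishes on $X(\RR)$, and assume that $X$ is not a single point. The smooth locus of $X$ is open and nonempty, so it contains a real point $o$. Choose real coordinates with $o=[1:0:\dots:0]$, and put
\[
S'=\RR[x_1,\dots,x_n],\qquad I'=I\cap S'.
\]
Let $Y\subseteq\PP^{n-1}$ be the reduced Zariski closure of the image of $X(\RR)\setminus\{o\}$ under projection from $o$. It is nonempty and totally real, and its ideal is $I'$.

Write a nonzero form $f\in S$ as
\[
f=x_0^jg+(\text{terms of lower degree in }x_0),\qquad 0\neq g\in S',
\]
and set $\ini(f)=x_0^jg$. The span of all $\ini(f)$, for nonzero forms $f\in I$, is an ideal $\ini(I)$. It is the initial ideal of $I$ for the weight $(2,1,\dots,1)$. Graded Betti numbers do not decrease when a homogeneous ideal is replaced by its initial ideal for a weight \cite[Theorem~3.3.1]{HH}, so
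\begin{equation}\label{eq:semi}
t_i(I)\leq t_i(\ini(I))\quad\text{for all }i.
\end{equation}

Finally, let $T\subseteq S'_1$ be the space of linear equations of the tangent space at $o$. It consists of the linear parts of the polynomials $f(1,x_1,\dots,x_n)$, for forms $f\in I$. The local ring of $X$ at $o$ is regular, so its associated graded ring is the polynomial ring $S'/TS'$ \cite[Theorem~11.22]{AM}. If $f\in I$ and $\ini(f)=x_0^jg$, then $g$ is the lowest-order part of $f(1,x_1,\dots,x_n)$, so $g$ maps to zero in that graded ring. Thus
\begin{equation}\label{eq:cone}
f\in I\ \text{ and }\ \ini(f)=x_0^jg\quad\Longrightarrow\quad g\in TS'.
\end{equation}

\begin{lemma}\label{lem:step}
Suppose that $P_X=\Sigma_X$. Then $P_Y=\Sigma_Y$, and $\ini(I)=I'\oplus x_0TS$ as vector spaces.
\end{lemma}

\begin{proof}
Let $q\in S_2$ be nonnegative on $X(\RR)$ and zero at $o$. By hypothesis $q\equiv\sum g_i^2$ modulo $I$, with $g_i\in S_1$. Evaluating at $o$ shows that every $g_i$ vanishes there, so
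\begin{equation}\label{eq:sos}
q-\textstyle\sum g_i^2\in I\quad\text{with all }g_i\in S'_1.
\end{equation}
This applies to every $q\in S'_2$ that is nonnegative on $Y(\RR)$. The difference then lies in $I'$, which proves $P_Y=\Sigma_Y$.

Now let $0\neq h\in T$, and choose a form $f\in I$ such that $f(1,y)-h(y)$ has only terms of degree at least two. There is a constant $C>0$ such that
\[
|h(y)|\leq C\|y\|^2\quad\text{for all }y\in\RR^n\text{ with }f(1,y)=0.
\]
For $\|y\|\leq1$ this follows from $h(y)=h(y)-f(1,y)$, and for $\|y\|\geq1$ it holds because $h$ is linear. Therefore
\[
q=x_0h+C(x_1^2+\dots+x_n^2)
\]
is nonnegative at the real points of $X$ with $x_0\neq0$. It is also nonnegative where $x_0=0$, and it vanishes at $o$. So \eqref{eq:sos} gives an element of $I$ with initial form $x_0h$. Hence $\ini(I)$ contains $x_0TS$, and it clearly contains $I'$.

Conversely, let $f\in I$ be a nonzero form with $\ini(f)=x_0^jg$. If $j=0$, then $\ini(f)=f\in I'$. If $j\geq1$, then $\ini(f)\in x_0TS$ by \eqref{eq:cone}. The sum is direct because $S'\cap x_0S=0$.
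\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
$(1)\Rightarrow(3)$. We use induction on $n$. If $X$ is a single point, as it must be for $n=0$, then $I$ is generated by linear forms and the Koszul complex shows that it is $2$-regular. Otherwise Lemma~\ref{lem:step} applies. It shows that $I'$ is $2$-regular over $S'$, by induction, and that setting $x_0=0$ gives an exact sequence of graded $S$-modules
\[
0\longrightarrow (TS)(-1)\xrightarrow{\ x_0\ }\ini(I)\longrightarrow I'\longrightarrow0,
\]
where $x_0$ acts on $I'$ as zero. The left term is $2$-regular because $TS$ is generated by linear forms. The right term is $2$-regular over $S$, since it is resolved by the tensor product over $\RR$ of its minimal $S'$-free resolution with $\RR[x_0](-1)\xrightarrow{x_0}\RR[x_0]$. By the long exact sequence of Tor, $\ini(I)$ is $2$-regular. By \eqref{eq:semi}, so is $I$.

$(3)\Rightarrow(2)$. By Theorem~\ref{thm:rank}, every extreme ray of $\Sigma_X^*$ is spanned by a point evaluation on $X$. So $\Sigma_X^*\subseteq P_X^*$, and the other inclusion always holds.

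$(2)\Rightarrow(1)$. By diagonalization, $\Sigma_X$ is the image of the map $R_1^{n+1}\to R_2$ that sends $(g_0,\dots,g_n)$ to $\sum g_i^2$. If $\sum g_i^2=0$, then each $g_i$ vanishes on $X(\RR)$ and so is zero in $R$. A homogeneous quadratic map that vanishes only at the origin is proper, so $\Sigma_X$ is closed. Biduality now gives $P_X\subseteq P_X^{**}=\Sigma_X^{**}=\Sigma_X$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Spectrahedral cones generated in rank one}
We first recover \cite[Theorem~3.12]{BSiV}, by essentially the same deduction.

\begin{corollary}
Let $L\subseteq S_2^*$ be a subspace with $K=S_+\cap L\neq\{0\}$. All extreme rays of $K$ have rank one if and only if $K=\Sigma_X^*$ for a totally real reduced $2$-regular scheme $X$. If moreover $L$ meets the interior of $S_+$, then $X$ is non-degenerate and $L=I_2^\perp$.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:rank}. For necessity, let $Z$ be the set of real points $[z]$ with $\ev_z\in L$, and let $X$ be its reduced Zariski closure. The evaluations at points of $Z$ generate the cone $K$ and span $I_2^\perp$. So $I_2^\perp\subseteq L$ and
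\[
K\subseteq P_X^*\subseteq\Sigma_X^*=S_+\cap I_2^\perp\subseteq K.
\]
By Theorem~\ref{thm:reg}, $X$ is $2$-regular. If $K$ contains a positive definite element, then $I_1=0$, and $K$ spans both $L$ and $I_2^\perp$.
\end{proof}

\subsection{Sharpness of the bound on ranks}
Applying Theorem~\ref{thm:reg} to a linear section bounds the Hankel index from above.

\begin{corollary}
Suppose that every real zero of $I_2$ lies on $X$. Let $\Lambda\subseteq\PP^n$ be a real linear space of dimension $p$ that meets $X(\RR)$. If the reduced Zariski closure $\Gamma$ of $X(\RR)\cap\Lambda$ is not $2$-regular, then $\eta(X)\leq p$. If in addition $X$ has property $N_{2,p-1}$, then $\eta(X)=p$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:reg}, some $\ell\notin P_\Gamma^*$ spans an extreme ray of $\Sigma_\Gamma^*$. Its kernel $W$ contains the linear equations of $\Lambda$ and has no zero on $\Gamma$, by Lemma~\ref{lem:kernel}. So $W$ cuts out a proper subspace of $\Lambda$, and $\ell$ has rank at most $p$.

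Since $\Sigma_\Gamma^*\subseteq\Sigma_X^*$, we can write $\ell$ as a sum of elements spanning extreme rays of $\Sigma_X^*$. The kernel of each summand contains $W$, so its rank is at most $p$. A summand of rank one would be the evaluation at a real zero of both $I_2$ and $W$. That point would lie in $X(\RR)\cap\Lambda\subseteq\Gamma$, which is impossible. Hence $\eta(X)\leq p$. The last claim follows from Theorem~\ref{thm:rank}.
\end{proof}

A $2$-regular finite set imposes independent conditions on linear forms \cite[Theorem~4.2]{Eis}. The corollary therefore applies whenever $X(\RR)\cap\Lambda$ is finite with at least $p+2$ points, which gives \cite[Theorem~4.1]{BSiV}.

\end{document}
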